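# A short construction of the ground state of bilayer graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giuliani and Jauslin constructed the ground state of half-filled bilayer graphene with a weak short-range interaction $U$, uniformly in the inter-layer hopping $\epsilon$, by matching tree expansions across three energy regimes. We give a proof by a single induction. For every $\epsilon$, the energy at distance $\kappa$ from the Fermi points is at least of order $\kappa^{3/2}$, so the interaction can be treated as irrelevant at all scales. Under the original hypotheses, we obtain the ground state energy, the two-point function and the location of the eight Fermi points. We prove analyticity in $U$, in a disc independent of $\epsilon$, at fixed Fermi points. At fixed hopping parameters we prove analyticity only at positive temperature, and we explain why we do not expect it at zero temperature.

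## 1 Introduction

Two sheets of graphene in Bernal stacking form a semi-metal whose bands look different at different resolutions. Let $\epsilon$ be the inter-layer hopping. Farther than $\epsilon$ from the corners of the Brillouin zone, one sees the Dirac cones of the separate sheets. Between $\epsilon^2$ and $\epsilon$ the bands are parabolic. Below $\epsilon^2$, each parabola splits into four cones, an effect called *trigonal warping* [MF06]. A short-range interaction is irrelevant for cones but marginal for parabolas, which has led to predictions of instabilities [VY10].

The ground state of a single weakly interacting sheet was constructed by Giuliani and Mastropietro [GM10], using the renormalization group of [BG90]. Related constructions cover other multi-band models [Ka14] and Weyl semimetals [Ma14, GMP21]. For the bilayer, Lu [Lu13] sketched an argument in which $U$ must be small in terms of $\epsilon$. Giuliani and Jauslin [GJ15] removed this restriction, and we know of no other proof that does so. They treat an ultraviolet regime, three infrared regimes and two crossovers, using Gallavotti–Nicolò trees and several families of running constants.

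The proof below has one infrared regime and one running parameter. It needs no multiscale trees or quasi-particle fields, and it uses no lemma of [GJ15]. Its two outside inputs are the Brydges–Battle–Federbush formula and the determinant bound of Pedra and Salmhofer.

### 1.1 Definition of the model

Let $\Lambda$ be the lattice generated by $(\frac32,\pm\frac{\sqrt3}2)$ and $\Lambda^*$ its reciprocal lattice. Put $\delta_1=(1,0)$ and $\delta_{2,3}=(-\frac12,\pm\frac{\sqrt3}2)$. The lower layer has sites of type $a$ on $\Lambda$ and of type $b$ on $\Lambda+\delta_1$. The upper layer has sites of type $\tilde b$ on $\Lambda$ and of type $\tilde a$ on $\Lambda-\delta_1$. We call $a$ and $\tilde b$ the *dimer* sites. Positions are taken modulo $L\Lambda$, and

$$\mathcal H=\sum_{x,y}H(x,y)\,c_x^\dagger c_y+U\sum_{x\ne y}v(x,y)\,(n_x-\tfrac12)(n_y-\tfrac12).\tag{1.1}$$

Here $v$ is a real, exponentially decaying function of the distance between the atoms. The hopping $H$ equals

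- $-1$ between nearest neighbors in a layer;
- $-\gamma_1$ between two dimer sites on top of each other;
- $-\gamma_3$ between an $\tilde a$ at $y$ and a $b$ at $y-\delta_j$.

We write $\gamma_1=\epsilon$ and $\gamma_3=\theta\epsilon$. The model of [GJ15] has $\theta=\theta_*:=0.33$.

The free energy is $f_{\beta,L}=-(\beta L^2)^{-1}\log\mathrm{Tr}\,e^{-\beta\mathcal H}$. The two-point Schwinger function is $s_2(\mathbf x,\mathbf y)=\langle\mathbf T c_{\mathbf x}c^\dagger_{\mathbf y}\rangle$, where $\mathbf x=(x_0,x)$ includes an imaginary time. The Fourier transform of a translation invariant kernel $\Gamma$ is the $4\times4$ matrix

$$\Gamma_{\alpha\alpha'}(\mathbf k)=\int dx_0\sum_{x\text{ of type }\alpha}e^{i\mathbf k\cdot(\mathbf x-\mathbf y)}\,\Gamma(\mathbf x,\mathbf y),\qquad y\text{ of type }\alpha'.\tag{1.2}$$

The momentum $\mathbf k=(k_0,k)$ lies in $\mathcal B_{\beta,L}=\frac{2\pi}\beta(\mathbb Z+\frac12)\times(L^{-1}\Lambda^*/\Lambda^*)$. We use the true planar positions in the exponent, which differs from [GJ15] by a diagonal unitary conjugation. A limit of $s_2$ at $\mathbf k$ is taken along allowed momenta tending to $\mathbf k$.

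### 1.2 Non-interacting system

At $U=0$ we have $s_2=A^{-1}$, where, in the order $(a,\tilde a,\tilde b,b)$,

$$A(\mathbf k)=-ik_0-\begin{pmatrix}0&D(-k)\\D(k)&0\end{pmatrix},\qquad D=\begin{pmatrix}\epsilon&\Omega\\\Omega&\theta\epsilon\bar\Omega\end{pmatrix},\qquad\Omega(k)=\sum_{j=1}^3e^{ik\cdot\delta_j}.\tag{1.3}$$

We write $A^\tau$ for this matrix when $\theta$ is replaced by $\tau>0$. Its Fermi set is

$$F_\tau=\{k:\ \Omega^2=\tau\epsilon^2\bar\Omega\}=\{k:\ \Omega=0\ \text{ or }\ \Omega^3=(\tau\epsilon^2)^3\}.$$

Modulo $\Lambda^*$, the function $\Omega$ vanishes only at $\pm p_0$, with $p_0=(0,\frac{4\pi}{3\sqrt3})$, and it is a local diffeomorphism there. So for small $\epsilon$ the set $F_\tau$ has eight points modulo $\Lambda^*$. Two are $\pm p_0$. The other six are the images of

$$p(\tau)=\Big(0,\tfrac2{\sqrt3}\arccos\tfrac{\tau\epsilon^2-1}2\Big),\qquad\Omega(p(\tau))=\tau\epsilon^2,$$

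under rotations by $2\pi/3$ and the reflection $k_2\mapsto-k_2$. For bounded $\tau$, both $p(\tau)-p_0$ and $p'(\tau)$ are $O(\epsilon^2)$.

### 1.3 Main Theorem

**Main Theorem.** *There are $U_0,\epsilon_0,\eta,C>0$, depending only on $v$, such that the following holds for $0<\epsilon<\epsilon_0$.*

*(a) Let $U,\theta$ be real, with $|U|<U_0$ and $|\theta-\theta_*|<\eta$. Then $e_0=\lim_{\beta\to\infty}\lim_{L\to\infty}f_{\beta,L}$ exists. There is $\tilde\tau$ with $|\tilde\tau-\theta|\le C|U|$ such that $\lim_{\beta\to\infty}\lim_{L\to\infty}s_2(\mathbf k)$ exists outside the eight points $\{0\}\times F_{\tilde\tau}$, and diverges at each of them like the inverse distance. Thus two Fermi points do not move, and the other six move by $O(|U|\epsilon^2)$.*

*(b) Let $U_*\in(-U_0,U_0)$. There is a holomorphic function $\theta(U)$ on the disc $|U|<U_0$, real for real $U$, with $\theta(U_*)=\theta_*$ and $|\theta(U)-\theta_*|<\eta$, along which the Fermi points are constant. Along this curve, $e_0$ and the limit of $s_2(\mathbf k)$, for every $\mathbf k$ that is not a Fermi point, extend holomorphically to the whole disc.*

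*(c) For fixed real $\theta$ as in (a) and any $\beta<\infty$, the limits of $f_{\beta,L}$ and $s_2$ as $L\to\infty$ are real-analytic in $U\in(-U_0,U_0)$.*

**Remarks:**

- Part (a) contains the existence statements and the Fermi point estimates in the Main Theorem of [GJ15], under the same hypotheses. No relation between $U$ and $\epsilon$ is assumed. We do not reprove the asymptotic formulas that are stated there as separate theorems.
- By (b), the energy and two-point function at any physical point $(U_*,\theta_*)$ are sums of power series in $U$ of radius at least $U_0$, computed at the interacting Fermi points. Analyticity has this meaning in [Ma14, GMP21] as well.
- **We do not prove analyticity in $U$ at $\beta=\infty$ with $\gamma_3$ held fixed.** That is the literal wording of [GJ15], and on this point our statement is weaker. We do not see how to extract it from [GJ15] either. The cutoffs of their third regime are compactly supported functions centered at the $U$-dependent Fermi points, so they are not holomorphic in $U$.
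- We expect the literal statement to be false, for the following heuristic reason, which is not used below. The second-order self-energy has terms decaying like $e^{iQ\cdot x}|\mathbf x|^{-6}$, where $Q=p+p'-p''$ combines three Fermi points. Its transform should therefore not be smooth at $(0,Q)$. In general $Q$ is not a Fermi point, and it moves with $U$. So $s_2(0,k)$ should be singular at the value of $U$ where $Q$ crosses $k$. Umklapp terms of high order should affect $e_0$ similarly.

### 1.4 Sketch of the proof

**1 - One regime.** We label scales by the distance $\kappa$ to the Fermi points. The energy at that distance is of order $\lambda=\kappa(\kappa+\epsilon^2)/(\kappa+\epsilon)$, which is at least $\frac23\kappa^{3/2}$. The dimensionless coupling $U\kappa^2/\lambda$ is therefore $O(U\kappa^{1/2})$, whatever $\epsilon$ is.

**2 - One norm.** All terms of degree four or more are controlled by one number $\nu_n$, which obeys $\nu_{n+1}\le\nu_n+C2^{-n/4}\nu_n^2$. The Schwarz lemma then shows that the inter-layer self-energy carries a factor $\epsilon$.

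**3 - One running parameter.** The dressed propagator is compared with a free one by a Neumann series in a Wiener algebra. This needs only first moments of the self-energy, and a value of $\tau$ that locates the Fermi points at the current scale.

The symmetries, the need for an inter-layer gain, and the idea of following the Fermi points are taken from [GJ15]. The dressing of the propagator is standard [BG90, GM10]. Norm estimates for a single integration go back to [SW00, FKT04]; see [OS26] for a recent variant. The nested discs used for (b) are in the style of [BS73].

### 1.5 Outline

Sections 2 and 3 treat the Grassmann representation, the symmetries and the free propagator. Section 4 defines the multiscale integration, and section 5 bounds it under a hypothesis on the propagators. Sections 6 and 7 verify that hypothesis. Section 8 proves the Main Theorem.

Constants $C,c$ never depend on $\epsilon,\eta,U,\theta$, the scale, or the size of the system. Both $\eta$ and $\epsilon_0$ are taken small.

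## 2 The model

### 2.1 Grassmann integrals

**1 - Determinant bounds.** A kernel $\Gamma$ has *determinant bound* $\zeta$ if

$$\big|\det\big(\langle u_i,u_j'\rangle\,\Gamma(\mathbf x_i,\mathbf y_j)\big)_{i,j\le r}\big|\le\zeta^{2r}$$

for all $r$, all points, and all unit vectors $u_i,u'_j$. We use three facts.

- By Gram's inequality, one can take $\zeta^2=(\beta L^2)^{-1}\sum_{\mathbf k}|\Gamma(\mathbf k)|$.
- By the Laplace expansion, determinant bounds add when kernels are added.
- The free two-point function of any self-adjoint hopping matrix has determinant bound 2, for all $\beta$ and $L$ ([PS08, Theorem 2.4], [dRS19, Appendix A]).

In the last fact, equal times mean $x_0-y_0\to0^-$. We use instead the mean of the two one-sided limits. This adds half a Kronecker delta, so the bound becomes at most 3.

**2 - Representation.** Restrict times to $(\beta/M)\mathbb Z$, with antiperiodic fields, and let $\int d\mathbf x$ denote the Riemann sum over times and sites. We always assume $L,M\ge\beta$. Let $P_\Gamma$ be the Gaussian Grassmann integration with $\int P_\Gamma(d\psi)\,\psi^-_{\mathbf x}\psi^+_{\mathbf y}=\Gamma(\mathbf x,\mathbf y)$. Define

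$$\mathcal R_\Gamma V(\phi)=-\log\int P_\Gamma(d\psi)\,e^{-V(\psi+\phi)},\qquad V_0=U\int d\mathbf x\sum_{y\neq x}v(x,y)\,\psi^+_{\mathbf x}\psi^-_{\mathbf x}\psi^+_{(x_0,y)}\psi^-_{(x_0,y)}.$$

Let $g$ be the free two-point function, $f^0_{\beta,L}$ the free energy at $U=0$, and $(\phi^+,W\phi^-)$ the quadratic part of $\mathcal R_gV_0$. For real parameters,

$$f_{\beta,L}=f^0_{\beta,L}+\lim_{M\to\infty}\frac{\mathcal R_gV_0(0)}{\beta L^2},\qquad s_2=\lim_{M\to\infty}(g-gWg).\tag{2.1}$$

Indeed, the expansions of $\int P_g\,e^{-V_0}$ and $\int P_g\,e^{-V_0}\psi^-\psi^+$ are the Dyson series of the corresponding traces, with Riemann sums in place of time integrals. The equal-time convention produces the $-\frac12$ in (1.1). By the determinant bound, the $N$-th terms are dominated by $C_{\beta,L}^{N+1}/N!$, so we may let $M\to\infty$.

**3 - Dressing.** Let $Q=(\psi^+,\Sigma\psi^-)$, with $1+\Gamma\Sigma$ invertible. Completing the square gives

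$$\mathcal R_\Gamma(Q+V)(\phi)=-\log\det(1+\Gamma\Sigma)+\big(\phi^+,\Sigma(1+\Gamma\Sigma)^{-1}\phi^-\big)+\mathcal R_{\Gamma'}V(\phi'),\tag{2.2}$$

where $\Gamma'=(1+\Gamma\Sigma)^{-1}\Gamma$, $\phi'^-=(1+\Gamma\Sigma)^{-1}\phi^-$ and $\phi'^+=\phi^+(1+\Sigma\Gamma)^{-1}$.

### 2.2 Symmetries of the system

Let $J=\mathrm{diag}(1,1,-1,-1)$. The following maps preserve $V_0$ and the quadratic form of $A$, also for complex $U$ and $\theta$:

1. translations, global phase changes, the rotation by $2\pi/3$ about a dimer, and $x_2\mapsto-x_2$;
2. $x\mapsto-x$, combined with the exchange of the layers;
3. $\psi^\pm_{(x_0,x)}\mapsto i\psi^\mp_{(-x_0,x)}$;
4. $\psi^\pm_{(x_0,x)}\mapsto\pm J_x\psi^\pm_{(-x_0,x)}$.

A kernel with these symmetries is called *invariant*.

We shall need self-energies at arbitrary real momenta. To define them, unfold the kernel from the torus by placing each value at the shortest representatives of the time and space differences, shared equally in case of a tie. Then (1.2) makes sense for all $\mathbf k\in\mathbb R^3$. Unfolding preserves the symmetries and the values on $\mathcal B_{\beta,L}$.

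**Lemma 2.1.** *If $\Gamma$ is invariant, then*

$$\Gamma(0,k)=-\begin{pmatrix}0&D_\Gamma(-k)\\D_\Gamma(k)&0\end{pmatrix}$$

*with $D_\Gamma$ symmetric. The matrix $D_\Gamma(k)$ is unchanged by the rotation and by $k_2\mapsto-k_2$, and translations by $\Lambda^*$ multiply its entries by phases. Its entries $12$ and $22$ vanish at $p_0$. If the kernel is real, then $\Gamma(0,k)$ is Hermitian and $D_\Gamma$ is real on the axis $k_1=0$.*

*Proof.* Map 4 gives $\Gamma(-k_0,k)=-J\Gamma(k_0,k)J$, so the diagonal blocks vanish at $k_0=0$. Map 2 relates the two other blocks. Map 3 gives $\Gamma(k_0,k)=\Gamma(k_0,-k)^T$, so $D_\Gamma$ is symmetric. The maps in 1 give the two invariances.

By (1.2), a translation by $G\in\Lambda^*$ fixes the entry $11$ and multiplies the entries $12$ and $22$ by $e^{iG\cdot\delta_1}$ and $e^{2iG\cdot\delta_1}$. The rotation sends $p_0$ to a point $p_0+G$ for which these are nontrivial cube roots of unity. So both entries vanish at $p_0$. Finally, a real kernel has $D_\Gamma(-k)=\overline{D_\Gamma(k)}$, which gives the last statement. ∎

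## 3 Free propagator

Define the velocity and the energy at distance $\kappa$ by

$$\sigma(\kappa)=\frac{\kappa+\epsilon^2}{\kappa+\epsilon},\qquad\lambda(\kappa)=\kappa\,\sigma(\kappa).$$

Both are increasing. Since $2\epsilon\sqrt\kappa\le\kappa+\epsilon^2$, we have for $\kappa\le1$

$$\max\big(\epsilon,\tfrac23\sqrt\kappa\big)\le\sigma\le1,\qquad\tfrac14\lambda(\kappa)\le\lambda(\kappa/2)\le\tfrac12\lambda(\kappa).\tag{3.1}$$

Let $S=\mathrm{diag}(\sigma,1,\sigma,1)$, which multiplies the dimer components by $\sigma$.

**Lemma 3.1.** *Let $\tau\in[0.1,0.6]$, $\kappa\le1$ and $d=\mathrm{dist}(k,F_\tau)\le5\kappa$. If $d\ge\kappa/2$ or $|k_0|\ge\lambda/2$, then $|(SA^\tau(\mathbf k)S)^{-1}|\le C/\lambda$.*

*Proof.* Put $t=\tau\epsilon^2$. The map $z\mapsto z^2-\bar z$ has four non-degenerate zeros and grows quadratically. By scaling, $|z^2-t\bar z|\ge c\,r(r+t)$, where $r$ is the distance from $z$ to the zeros of $z^2-t\bar z$.

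For $z=\Omega(k)$, the distance $r$ is comparable to $d$, and $|\Omega|\le r+t$. Hence $|\det D|\ge c\,d(d+\epsilon^2)$ and $|D|\le C(d+\epsilon)$. The smallest singular value of $D$ is therefore at least $c\lambda(d)$. As $A^\tau(0,k)$ is Hermitian, $G=(A^\tau)^{-1}$ satisfies $|G|\le C/\lambda$. This suffices if $\kappa\ge\epsilon$, since then $\sigma\ge\frac12$.

If $\kappa<\epsilon$, split $A^\tau$ into dimer (d) and non-dimer (n) blocks. We have $|A_{\rm dd}^{-1}|\le1/\epsilon$ and $|A_{\rm dn}|,|A_{\rm nd}|\le C(\kappa+\epsilon^2)\le C\sigma\epsilon$. Thus

$$G_{\rm dn}=-A_{\rm dd}^{-1}A_{\rm dn}G_{\rm nn}=O(\sigma/\lambda),\qquad G_{\rm nd}=-G_{\rm nn}A_{\rm nd}A_{\rm dd}^{-1}=O(\sigma/\lambda).$$

Finally, $G_{\rm dd}=A_{\rm dd}^{-1}(1-A_{\rm dn}G_{\rm nd})=O(\sigma^2/\lambda)$, because $1/\epsilon\le2\sigma/\kappa=2\sigma^2/\lambda$. ∎

## 4 Multiscale integration scheme

In sections 4 to 7, $U$ and $\theta$ are complex, with $|\theta-\theta_*|<\eta$.

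**1 - Cutoffs.** Let $\kappa_n=2^{-n}$ and $\lambda_n=\lambda(\kappa_n)$. Fix a smooth function $\chi$ with values in $[0,1]$, equal to 1 on $[0,\frac34]$ and to 0 on $[1,\infty)$. Given real numbers $\tau_n$ in $I=[\theta_*-2\eta,\theta_*+2\eta]$, put $\chi_{-1}=1$ and, for $n\ge0$,

$$\chi_n(\mathbf k)=\chi\Big(\frac{|k_0|}{\lambda_n}\Big)\Big[1-\prod_{p\in F_{\tau_n}}\Big(1-\chi\Big(\frac{|k-p|}{\kappa_n}\Big)\Big)\Big].$$

These functions are periodic and even, and they respect the symmetries. Moreover,

$$\#\big(\mathcal B_{\beta,L}\cap\operatorname{supp}\chi_n\big)\le C\beta L^2\lambda_n\kappa_n^2.\tag{4.1}$$

Indeed, the set is empty unless $\beta\lambda_n\ge\pi$, and in that case $L\kappa_n\ge\pi$ as well.

**2 - Recursion.** Starting from $V_0$, define

$$B_n=A+\sum_{m<n}\chi_m\Sigma_m,\qquad g_n=(\chi_{n-1}-\chi_n)B_n^{-1},\tag{4.2}$$

$$\mathcal R_{g_n}V_n=\beta L^2E_n+(\psi^+,\Sigma_n\psi^-)+V_{n+1},\tag{4.3}$$

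where $V_{n+1}$ collects the terms of degree at least four. The kernel of $g_n$ is its inverse Fourier transform over $\mathcal B_{\beta,L}$, restricted to the time grid. By induction, all these objects are invariant, and their kernels are real when $U$ and $\theta$ are real.

**3 - Choice of $\tau_n$.** Let $A_n=A+\sum_{m<n}\Sigma_m$. Write $D_{ij}$ for the entries of $D_{A_n}(p(\tau))$, and define

$$\Theta_n(\tau)=\tau\,\frac{D_{11}D_{22}}{D_{12}^2}.$$

This is the effective value of $\theta$. It equals $\theta$ when $U=0$, and $D_{A_n}(p(\tau))$ is singular exactly when $\Theta_n(\tau)=\tau$. We call $\tau_n\in I$ *admissible* if

$$|\Theta_n(\tau_n)-\tau_n|<\eta_n:=\eta\,\kappa_n/\epsilon^2.\tag{4.4}$$

## 5 Constructive bounds

### 5.1 A single integration

Let $X=(\mathbf x,\pm)$ label the fields. Write an even polynomial as $V=\sum_m\int V^{(m)}\psi_{X_1}\cdots\psi_{X_m}$, with antisymmetric kernels. If $\ell_0$ and $\ell$ are the diameters of $\{X_1,\dots,X_m\}$ in time and in the plane, measured on the torus, put

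$$w_n=(1+\kappa_n^{3/2}\ell_0)(1+\kappa_n^{3/4}\ell),$$

$$|V^{(m)}|_n=\sup_{X_1}\int dX_2\cdots dX_m\,w_n\,|V^{(m)}|,\qquad\|V\|_{n,\rho}=\sum_m\rho^m|V^{(m)}|_n.$$

For the constant term we set $|V^{(0)}|_n=|V(0)|/(8\beta L^2)$. For a kernel $\Gamma$, we let $|\Gamma|_n$ be the largest of its row and column integrals with weight $w_n$.

The next lemma is a weighted version of [SW00, Theorem 1].

**Lemma 5.1.** *Let $\Gamma$ have determinant bound $\zeta$, and let $\mathcal E_N$ be the term of order $N$ in $V$ of $\mathcal R_\Gamma V$. Then*

$$\|\mathcal E_1\|_{n,\rho}\le\|V\|_{n,\rho+\zeta},\qquad\|\mathcal E_N\|_{n,\rho}\le\big(8|\Gamma|_n\zeta^{-2}\big)^{N-1}\|V\|_{n,\rho+2\zeta}^N.$$

*Proof.* Take $N$ copies $\psi_i$ of the field, and let $\Delta_{ij}$ contract a $\psi_i^-$ with a $\psi_j^+$ through $\Gamma$. The Brydges–Battle–Federbush formula [SW00, section 3] reads

$$\mathcal E_N=\frac{(-1)^{N-1}}{N!}\sum_T\int d\pi_T(t)\ e^{\sum_{i,j}t_{ij}\Delta_{ij}}\prod_{\{i,j\}\in T}(\Delta_{ij}+\Delta_{ji})\prod_{i=1}^NV(\psi_i)\Big|_{\psi_i=\psi}.$$

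Here $T$ runs over the trees on $\{1,\dots,N\}$, and $\pi_T$ is a probability measure on positive semidefinite matrices with unit diagonal.

At a vertex with $m$ fields and degree $d$, the tree lines select their fields in $d!\binom md$ ways. Each remaining field is either external, at cost $\rho$, or enters the determinant produced by the exponential, at cost $\zeta$. This proves the first bound. For the second, note that

$$d!\tbinom md(\rho+\zeta)^{m-d}\le d!\,\zeta^{-d}(\rho+2\zeta)^m.$$

The weight of the external points is at most the product of the weights of the vertices and the tree lines. Integrating along the tree therefore bounds the contribution of $T$ by

$$\frac1{N!}\big(|\Gamma|_n\zeta^{-2}\big)^{N-1}\|V\|^N_{n,\rho+2\zeta}\prod_id_i!.$$

There are $(N-2)!/\prod_i(d_i-1)!$ trees with degrees $(d_i)$. There are at most $4^{N-1}$ degree sequences, and each has $\prod_id_i\le2^{N-2}$. Summing gives the claim. ∎

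### 5.2 Power counting lemma

Split a kernel as $\Gamma=\Gamma^\parallel+\Gamma^\perp$, where $\Gamma^\perp$ consists of the entries that join different layers. Call $g_n$ *regular* if, for every complex $z$ with $|z|\le\max(1,\kappa_n/\epsilon)$,

$$g_n^\parallel+zg_n^\perp\ \text{ has determinant bound }C_0\kappa_n,\qquad|g_n^\parallel+zg_n^\perp|_n\le C_0\kappa_n^{-7/4}.\tag{5.1}$$

**Lemma 5.2.** *Given $C_0$, there are $U_1,C_1>0$ with the following property. For any regular kernels $g_0,\dots,g_n$ and any $|U|<U_1$, the recursion (4.3) is given by uniformly convergent series, and*

$$|E_n|\le C_1|U|\kappa_n^4,\qquad|\Sigma_n|_n\le C_1|U|\kappa_n^2,\qquad|\Sigma_n^\perp|_n\le C_1|U|\,\epsilon\kappa_n.\tag{5.2}$$

*Proof.* Constants here may depend on $C_0$. Put $\rho_n=8C_0\kappa_n$ and $\nu_n=\rho_n^{-4}\|V_n\|_{n,\rho_n}$, so that $\nu_0\le C|U|$. Apply lemma 5.1 with $\rho=\rho_{n+1}$ and $\zeta=C_0\kappa_n$. Then $\rho+\zeta=\frac58\rho_n$, $\rho+2\zeta\le\rho_n$ and $w_{n+1}\le w_n$.

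At first order, the quartic term of $V_n$ passes into $V_{n+1}$ unchanged, since its contractions go into $\Sigma_n$ and $E_n$. A term of degree $m\ge6$ contributes to $\nu_{n+1}$ at most $16(5/8)^m<1$ times its contribution to $\nu_n$.

The higher orders are bounded by a geometric series of ratio $8|g_n|_n\zeta^{-2}\rho_n^4\nu_n\le C\kappa_n^{1/4}\nu_n$. So, as long as $\nu_n$ is small,

$$\nu_{n+1}\le\nu_n+C\kappa_n^{1/4}\nu_n^2.$$

For small $U$ it follows that $\nu_n\le2\nu_0$ for all $n$. Hence $\|\mathcal R_{g_n}V_n\|_{n,\rho_{n+1}}\le C|U|\kappa_n^4$, which gives the first two bounds.

The third bound follows from the second if $\kappa_n\le\epsilon$. Otherwise, replace every $g_m$, $m\le n$, by $g_m^\parallel+zg_m^\perp$, with $|z|\le\kappa_n/\epsilon$. By the argument above, $\Sigma_n^\perp$ is holomorphic in $z$ and has norm at most $C|U|\kappa_n^2$. It vanishes at $z=0$, where the charge of each layer is conserved. The Schwarz lemma gains a factor $\epsilon/\kappa_n$ at $z=1$. ∎

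## 6 Ultraviolet integration

**Lemma 6.1.** *The kernel $g_0$ is regular, with $C_0\le C$.*

*Proof.* On the support of $1-\chi_0$, the matrix $A$ is an $O(\epsilon)$ perturbation of the matrix of two decoupled layers, whose inverse is $O((1+|k_0|)^{-1})$ there. Hence:

- $g_0-(-ik_0+1)^{-1}$, and each derivative of $g_0$ of positive order, are $O((1+k_0^2)^{-1})$;
- $g_0^\perp$ and each of its derivatives are $O(\epsilon(1+k_0^2)^{-1})$.

The first statement therefore also holds for $g_0+(z-1)g_0^\perp$, if $|z|\le1/\epsilon$. The three facts of section 2.1 then give the determinant bound.

The infinite-volume kernel is bounded, by the same comparison with $(-ik_0+1)^{-1}$. By integration by parts, it decays faster than any power. The kernel on the torus is its periodization, so its weighted norm is bounded. ∎

## 7 Infrared integration

Let $n\ge1$. We assume inductively that, for some $u\le\eta^2$,

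$$|\Sigma_m|_m\le u\kappa_m^2,\qquad|\Sigma_m^\perp|_m\le u\epsilon\kappa_m\qquad(m<n).\tag{7.1}$$

Let $\mathbf y=(y_0,y)$ be the difference of the arguments of an unfolded kernel. Summing $\kappa_m^{5/4}$, $\kappa_m^{1/4}$ and $\kappa_m^{1/2}$ respectively, we get

$$\sum_{m<n}\int(1+|y|)|\Sigma_m|\le Cu,\qquad\sum_{m<n}\int(1+|y|)|\Sigma_m^\perp|\le Cu\epsilon,\qquad\sum_{m<n}\int|y_0|(1+\kappa_n|y|)|\Sigma_m|\le Cu.\tag{7.2}$$

### 7.1 Shift in the Fermi points

**Lemma 7.1.** *On $I$,*

$$|\Theta_n-\theta|+|\partial_\tau\Theta_n|\le Cu,\qquad|\Theta_n-\Theta_{n-1}|\le Cu\kappa_n/\epsilon^2.\tag{7.3}$$

*If $\tau_{n-1}$ and $\tau_n$ are admissible, then $|\tau_n-\tau_{n-1}|\le C\eta_n$, and $\chi_{n-1}=1$ on the support of $\chi_n$.*

*Proof.* At $p(\tau)$, write

$$D_{11}=\epsilon(1+a_1),\qquad D_{12}=\epsilon^2(\tau+a_2),\qquad D_{22}=\epsilon^3(\theta\tau+a_3).\tag{7.4}$$

The entries $11$ and $22$ are inter-layer, and the entries $12$ and $22$ vanish at $p_0$. Since $p(\tau)-p_0$ and $p'(\tau)$ are $O(\epsilon^2)$, (7.2) gives $|a_i|+|\partial_\tau a_i|\le Cu$. This proves the first bound, and also the second when $\kappa_n\ge\epsilon^2$. When $\kappa_n<\epsilon^2$, use that $\Sigma_{n-1}$ contributes at most $Cu\kappa_n^2/\epsilon^3$ to each $a_i$.

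By (4.4) and (7.3), $|\tau_n-\tau_{n-1}|\le C\eta_n+Cu|\tau_n-\tau_{n-1}|$. So $|\tau_n-\tau_{n-1}|\le C\eta_n$, and the centers of the cutoffs move by at most $C\eta\kappa_n$. For small $\eta$ the cutoffs are therefore nested. ∎

### 7.2 The dressed propagator

**Lemma 7.2.** *If $\tau_0,\dots,\tau_n$ are admissible, then $|B_n^{-1}|\le C/\lambda_n$ on the support of $f=\chi_{n-1}-\chi_n$, and $g_n$ is regular, with $C_0\le C$.*

*Proof.* We drop the index $n$ from $\kappa$, $\lambda$ and $\tau$. On the support of $f$, the matrix $B_n$ equals

$$\tilde B=A_n-(1-\chi_{n-1})\Sigma_{n-1}.$$

This support lies within $3\kappa$ of $F_\tau$. Write $f=\sum_{p\in F_\tau}f_p$, where $f_p=fh_p/\sum_{p'}h_{p'}$ and $h_p=\chi(|k-p|/4\kappa)$. Fix $p$, and use the variable $\mathbf q=(k_0/\lambda,(k-p)/\kappa)$. In this variable $f_p$ has bounded derivatives and is supported in $|q_0|,|q|\le4$.

Choose $\tilde f$ with bounded derivatives, equal to 1 on the support of $f_p$ and supported within distance $\frac14$ of it. Fix $\varphi\in C_c^\infty(\mathbb R^3)$ equal to 1 for $|q_0|,|q|\le5$.

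**1 - A Banach algebra.** If $F(\mathbf q)=\int e^{i\mathbf q\cdot\mathbf z}\mu(d\mathbf z)$ for a matrix-valued measure $\mu$, put

$$\|F\|=\int(1+|z_0|)(1+|z|)\,|\mu|(d\mathbf z).$$

This norm is submultiplicative and dominates $\sup|F|$. For functions supported in a fixed ball, it is bounded by a constant times the $C^6$ norm. Also,

$$\|(e^{iq_0z_0}-1)\varphi\|\le C|z_0|,\qquad\|(e^{iq\cdot z}-1)\varphi\|\le C|z|.\tag{7.5}$$

For small arguments this follows from the $C^6$ bound, and for large ones from submultiplicativity. In the original variables, the weight is $(1+\lambda|y_0|)(1+\kappa|y|)$.

**2 - Free part.** Let $\mathsf A=\lambda^{-1}SA^\tau S$. Its $\mathbf q$-derivatives of positive order are bounded, because $\sigma\kappa=\lambda$ and $\epsilon\le\sigma\le1$. By lemma 3.1, its inverse is bounded on the support of $\tilde f$. Hence $\mathsf G=\tilde f\mathsf A^{-1}$ satisfies $\|\mathsf G\|\le C$.

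**3 - Matching at the Fermi point.** Let $Z=\mathrm{diag}(Z_1,Z_2,Z_1,Z_2)$ and $R=Z^{-1}A_nZ^{-1}-A^\tau$. We choose $Z$ to make $R(0,p)$ small. By lemma 2.1, it is enough to consider $p=p_0$ and $p=p(\tau)$. In both cases, take $Z_1^2=D_{11}/\epsilon$, with $D=D_{A_n}(p)$.

- If $p=p_0$, take $Z_2=1$. Then $R(0,p)=0$.
- If $p=p(\tau)$, take $Z_1Z_2=D_{12}/(\tau\epsilon^2)$. Then the only nonzero entry of $D_R(p)$ is the entry $22$, which equals $\tau\epsilon^3(\Theta_n(\tau)-\tau)$.

By (7.2) and (7.4), we can take $Z=1+O(u)$. By (4.4), $|R(0,p)|\le C\eta\epsilon\kappa\le C\eta\lambda$.

**4 - Remainder.** We claim that $\mathsf R=\varphi\,\lambda^{-1}S(Z^{-1}\tilde BZ^{-1}-A^\tau)S$ satisfies $\|\mathsf R\|\le C\eta$. Apart from $R(0,p)$, the matrix in parentheses consists of three terms.

- The term $R(k_0,k)-R(0,k)$ consists of $-ik_0(Z^{-2}-1)$ and of differences of self-energies. By (7.5) and the third bound in (7.2), its product with $\varphi$ has norm at most $Cu\lambda$.
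- The term $R(0,k)-R(0,p)$ has the form given in lemma 2.1. Its inter-layer entries have first spatial moment $O(\eta\epsilon)$, by (7.2) and $|\theta-\tau|\le3\eta$. Its intra-layer entries have first moment $O(u)$. They join a dimer site to a non-dimer site, so they receive a factor $\sigma$ from $S$. By (7.5), the contribution to $\lambda\mathsf R$ is at most $C\eta(\epsilon+\sigma)\kappa\le C\eta\lambda$.
- The term containing $(1-\chi_{n-1})\Sigma_{n-1}$ is bounded by comparing weights. By (3.1), $\|\Sigma_{n-1}\|\le C\lambda\kappa^{-3/2}|\Sigma_{n-1}|_{n-1}\le Cu\lambda$.

This proves the claim. For small $\eta$, the series

$$G=\lambda^{-1}Z^{-1}S\,\mathsf G\sum_{j\ge0}(-\mathsf R\mathsf G)^j\,SZ^{-1}$$

therefore converges, with $\|G\|\le C/\lambda$. On the support of $f_p$ we have $G=B_n^{-1}$.

**5 - Inter-layer part.** Suppose $\kappa\ge\epsilon$, so that $\lambda\ge\kappa/2$. Let $\Pi$ be $+1$ on one layer and $-1$ on the other. Then $2\Gamma^\perp=\Gamma-\Pi\Gamma\Pi$, and the resolvent identity gives

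$$f_pG^\perp=-f_p\,G\,\tilde B^\perp\,\Pi G\Pi.$$

For $m<n$ we have $\lambda\le\kappa_m$, so $\|\Sigma_m^\perp\|\le C\kappa_m^{-1/2}|\Sigma_m^\perp|_m\le Cu\epsilon\kappa_m^{1/2}$. Hence $\|\varphi\tilde B^\perp\|\le C\epsilon$, and $\|f_pG^\perp\|\le C(\epsilon/\kappa)/\lambda$.

**6 - Conclusion.** For every $\kappa$ and every $z$ allowed in (5.1), we have shown that $F=f_p(G^\parallel+zG^\perp)$ satisfies $\|F\|\le C/\lambda$. Gram's inequality and (4.1) then give the determinant bound $C\kappa$.

Since $F=F\varphi$, the inverse transform of $F$ is the convolution of its measure with a fixed Schwartz function. So its weighted Riemann sums, on any translated lattice of bounded mesh, are at most $C\|F\|$. Periodizing and summing over the eight points, we find that $g_n^\parallel+zg_n^\perp$ has norm at most $C/\lambda$ for the weight $(1+\lambda|y_0|)(1+\kappa|y|)$.

By (3.1), $w_n$ is at most $C\kappa^{-1/4}$ times this weight, and $1/\lambda\le C\kappa^{-3/2}$. This gives (5.1). ∎

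### 7.3 Closing the induction

Fix $\eta$ small. Take $C_0$ from lemmas 6.1 and 7.2, and $U_1,C_1$ from lemma 5.2. Choose $U_0<U_1$ with $C_1U_0\le\eta^2$. Then (5.2) reproduces (7.1) at the next scale, with $u=C_1|U|$.

Thus, for $|U|<U_0$, all the above bounds hold for as long as the $\tau_n$ are admissible. At fixed $\tau_n$, the quantities $E_n$ and $\Sigma_n$ are holomorphic in $(U,\theta)$.

For real parameters, $\Theta_n$ is real by lemma 2.1, and it is a contraction of $I$ by (7.3). Its fixed point is admissible. So *for real parameters, every admissible finite sequence can be continued forever.*

## 8 Proof of the Main Theorem

### 8.1 Free energy and two-point Schwinger function

Let $U,\theta$ be real, let $(\tau_n)$ be admissible, and put $B=A+\sum_n\chi_n\Sigma_n$. Up to errors that vanish as $M\to\infty$, we claim that

$$f_{\beta,L}=-\frac4\beta\log\Big(2\cosh\frac\beta2\Big)-\frac1{\beta L^2}\sum_{\mathbf k\in\mathcal B_{\beta,L}}\log\frac{|\det B(\mathbf k)|}{(1+k_0^2)^2}+\sum_nE_n,\tag{8.1}$$

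$$s_2=\Big(1-\sum_n(1-\chi_n)B_n^{-1}\Sigma_n\Big)B^{-1}.\tag{8.2}$$

By lemma 2.1 and (7.2), $B_n(\mathbf k)+ik_0$ is Hermitian up to $O(u|k_0|)$. So $B_n$ is invertible on $\mathcal B_{\beta,L}$.

Consider $\mathcal R_\Gamma V_n$ with $\Gamma=\chi_{n-1}B_n^{-1}=g_n+\chi_nB_n^{-1}$, and call its quadratic kernel $W_n$. Integrate $g_n$ by (4.3), then apply (2.2) to the covariance $\chi_nB_n^{-1}$. Since $1+\chi_nB_n^{-1}\Sigma_n=B_n^{-1}B_{n+1}$, the new covariance is $\chi_nB_{n+1}^{-1}$, and we can iterate. The process stops when $\lambda_n<\pi/\beta$.

The determinants multiply to $\prod_{\mathbf k}\det B/\det A$. The factor $\det A$ cancels against $f^0_{\beta,L}$, by the product formula $\cosh^2(\beta E/2)=\prod_{k_0}(1+E^2/k_0^2)$ applied to the eigenvalues $\pm E$ of $H$. This gives (8.1).

The quadratic part of (2.2) gives

$$B_n^{-1}W_nB_n^{-1}=B_n^{-1}\Sigma_nB_{n+1}^{-1}+B_{n+1}^{-1}W_{n+1}B_{n+1}^{-1}.$$

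Summing over $n$ and using (2.1), we get $s_2=A^{-1}-\sum_nB_n^{-1}\Sigma_nB_{n+1}^{-1}$. The resolvent identity gives $A^{-1}=B^{-1}+\sum_n\chi_nB_n^{-1}\Sigma_nB_{n+1}^{-1}$. As $B_{n+1}=B$ wherever $\chi_n<1$, (8.2) follows.

To bound these expressions, let $j=j(\mathbf k)$ be the first index with $\chi_j(\mathbf k)<1$. Then $|B_j^{-1}|\le C/\lambda_j$, and $B_n=B=B_j+\chi_j\Sigma_j$ for $n>j$. By (3.1) and (5.2),

$$|B_n^{-1}(\mathbf k)|\le C/\lambda_j\quad(n\ge j),\qquad\sum_n(1-\chi_n)\,|B_n^{-1}\Sigma_n|\le Cu\kappa_j^{1/2}.\tag{8.3}$$

In particular, $\big|\log|\det B|\big|\le Cj$ if $j\ge1$. For large $k_0$, the summand in (8.1) is $O(k_0^{-2})$. These bounds also hold for complex parameters.

### 8.2 Thermodynamic and zero-temperature limits

We treat two limits together. In the first, $\beta$ is fixed and $L,M\to\infty$. In the second, $\beta\to\infty$ with $L\ge\beta$ and $\beta/M\to0$.

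**1 - A fixed scale.** Fix a sequence $(\tau_n)$ in $I$. Define open sets of complex parameters by

$$\mathcal D_{-1}=\{|U|<U_0,\ |\theta-\theta_*|<\eta\},\qquad\mathcal D_n=\{(U,\theta)\in\mathcal D_{n-1}:\ |\lim\Theta_n(\tau_n)-\tau_n|<\eta_n\}.$$

We show by induction that $E_n$ and $\Sigma_n(\mathbf k)$ converge, locally uniformly in $\mathbf k$ and in $(U,\theta)\in\mathcal D_n$. This also defines $\lim\Theta_{n+1}$.

On a compact subset of $\mathcal D_n$, the numbers $\tau_0,\dots,\tau_n$ are admissible for all large systems. By (4.2) and the inductive hypothesis, the kernels of $g_0,\dots,g_n$ converge locally uniformly.

Keep these kernels frozen and expand $E_n$ and $\Sigma_n$ in the coupling of $V_0$. By lemma 5.2, the series converge uniformly, so it suffices to treat one coefficient. A coefficient is a finite sum of connected Feynman graphs. Bound the lines of a spanning tree in the weighted norm, and the other lines by their suprema. This shows that configurations of diameter larger than $\ell$ contribute $O(1/\ell)$, uniformly in the size of the system. The remaining part is a Riemann sum whose integrand tends uniformly to a bounded, piecewise continuous function, so it converges.

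By Vitali's theorem, the convergence is locally uniform and the limits are holomorphic on $\mathcal D_n$. They inherit (8.3), the bounds on $|E_n|$ and $|\Sigma_n(\mathbf k)|$, and (7.3) with Lipschitz constants in place of derivatives.

**2 - All scales.** Suppose that $(U,\theta)$ is real and belongs to every $\mathcal D_n$. Fix $N$. In a large finite system, use $\tau_0,\dots,\tau_N$, and continue the sequence as in section 7.3.

By (4.1) and (8.3), the terms of (8.1) with $n>N$ or $j(\mathbf k)\ge N$ tend to zero as $N\to\infty$, uniformly in the system. The same holds for the terms $n>N$ of (8.2), on any compact set where $j(\mathbf k)$ is bounded. The other terms converge by point 1. Therefore $f_{\beta,L}$ and $s_2$ converge to (8.1) and (8.2), evaluated with the limiting $E_n$ and $\Sigma_n$.

For any real $(U,\theta)$ there is such a sequence: choose $\tau_n$ successively as the fixed point of $\lim\Theta_n$. The first limit then shows that the inner limit $L\to\infty$ exists. The second shows that the iterated limit exists. In particular,

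$$e_0=-2-\int\frac{dk_0\,dk}{2\pi\,|\mathbb R^2/\Lambda^*|}\,\log\frac{|\det B(\mathbf k)|}{(1+k_0^2)^2}+\sum_nE_n.\tag{8.4}$$

From now on, all symbols denote limiting quantities.

### 8.3 Fermi points

By lemma 7.1, $\tau_n$ has a limit $\tilde\tau$, with $|\tau_n-\tilde\tau|\le C\eta_n$. Since $\Theta_n(\tau_n)-\tau_n\to0$, (7.3) gives $|\tilde\tau-\theta|\le C|U|$.

Let $d$ be the distance from $\mathbf k$ to $\{0\}\times F_{\tilde\tau}$. Then $\chi_n=1$ for $d\le c\lambda_n$, and $\chi_n=0$ for $d\ge C\kappa_n$. So $j(\mathbf k)$ is locally bounded where $d>0$, and the limit of $s_2$ exists there. For small $d$ we have $c\lambda_j\le d\le C\kappa_j$.

By (8.2) and (8.3), $|s_2|$ is comparable to $|B^{-1}|$, which is at most $C/\lambda_j\le C/(\epsilon d)$. For a lower bound, consider $A_\infty=A+\sum_n\Sigma_n$. It is Lipschitz by (7.2). It is singular at all eight points, by lemma 2.1 and because $\Theta_\infty(\tilde\tau)=\tilde\tau$. Since $|B-A_\infty|\le C\kappa_j^2\le Cd$, we get $|B^{-1}|\ge c/d$.

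This proves (a). It also shows that $\tilde\tau$ does not depend on the sequence used.

### 8.4 Analyticity

**1 - The curve.** Let $\tau_n$ be the fixed points of $\Theta_n$ at $(U_*,\theta_*)$ and $\beta=\infty$, and keep them frozen. The function

$$r_n(U,\theta)=\Theta_n(\tau_n)-\tau_n$$

is holomorphic on $\mathcal D_{n-1}$ and vanishes at $(U_*,\theta_*)$. By (7.3), exact fixed points satisfy $|\tau_n-\theta_*|\le C\eta^2$ and $|\tau_{n+1}-\tau_n|\le C\eta\,\eta_n$. As $\eta$ is small, a second use of (7.3) gives

$$|r_n-(\theta-\theta_*)|\le\eta/32,\qquad|r_{n+1}-r_n|\le\eta_n/8.\tag{8.5}$$

Let $N$ be the index with $\eta/4<\eta_N\le\eta/2$. For $n\ge N$, we construct a holomorphic function $\phi_n(U,r)$ on $\{|U|<U_0,\ |r|<\eta_n\}$ such that

$$(U,\phi_n(U,r))\in\mathcal D_n,\qquad r_n(U,\phi_n(U,r))=r.$$

On the disc $|\theta-\theta_*|\le\frac54\eta_N$, (8.5) gives successively $|r_m|<2\eta_N\le\eta_m$ for $m<N$. So $r_N$ is defined there. By Rouché's theorem, it takes each value $|r|<\eta_N$ exactly once in this disc. This defines $\phi_N$.

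Given $\phi_n$, the map $r\mapsto r_{n+1}(U,\phi_n(U,r))$ differs from the identity by at most $\eta_n/8$. So it takes each value of modulus less than $\eta_{n+1}=\eta_n/2$ exactly once in $|r|<\frac34\eta_n$. Composing $\phi_n$ with this inverse defines $\phi_{n+1}$.

The solutions are simple, hence holomorphic in the parameters. By uniqueness, $\phi_n$ is real for real arguments, and $\phi_n(U_*,0)=\theta_*$.

By Montel's theorem, a subsequence of $\phi_n(\cdot,0)$ converges to a holomorphic function $\theta(U)$. For $n>m\ge N$, the point $\phi_n(U,0)$ lies in the compact set $\phi_m(U,\{|r|\le\frac34\eta_m\})$. Therefore $(U,\theta(U))$ belongs to every $\mathcal D_m$.

**2 - Proof of (b).** For real $U$, sections 8.2 and 8.3 apply along the curve with one and the same sequence $(\tau_n)$. So $\tilde\tau$ is constant, and $s_2$ and $e_0$ are given by (8.2) and (8.4) with cutoffs that do not depend on $U$.

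By (5.2) and (8.3), the series (8.2) and $\sum_nE_n$ converge uniformly on the disc, so they are holomorphic. Away from the Fermi points, $\det B(\mathbf k)$ is holomorphic in $U$ and has no zeros. By dominated convergence, the integral in (8.4) is then harmonic on the disc. It is thus the real part of a holomorphic function $h$. For real $U$ it equals $\frac12\big(h(U)+\overline{h(\bar U)}\big)$, which is holomorphic.

**3 - Proof of (c).** At fixed $\beta$, only the scales $n\le N$ contribute, for any $N$ with $\lambda_N<\pi/\beta$. Given real $(U,\theta)$, freeze its fixed points $\tau_0,\dots,\tau_N$. Then $\mathcal D_N$ is a complex neighborhood of $(U,\theta)$, and the argument of point 2 applies on a small disc in $U$ at fixed $\theta$. ∎

## 9 Conclusion

The three regimes of bilayer graphene matter for the shape of the correlations, but the construction of the ground state can treat them as one. The bound $\lambda\ge\frac23\kappa^{3/2}$ makes the interaction summable over scales, and the single parameter $\tau_n$ controls the dressed propagator.

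The regularity of $e_0$ and $s_2$ in $U$, at zero temperature and fixed $\gamma_3$, is not settled here. It would be interesting to prove that the singularities described in section 1.3 occur.
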